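\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Extinction of concave flames in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how concave solutions of the Caffarelli-V\'azquez flame propagation problem in $\R^n$ disappear, assuming neither symmetry nor closeness to a radial solution. For $n\leq 5$ we prove that the extinction is of type I, and that every blowup is a compact strictly concave selfsimilar solution. In every dimension we prove that the height is comparable to $(T-t)^{1/2}$, that the diameter is $(T-t)^{1/2-o(1)}$, and that every blowup is the product of a Euclidean space and a compact selfsimilar solution.

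The main difficulty is to exclude a nontrivial Euclidean factor, since the possible cross-sections are not classified and the usual pinching argument fails at the free boundary. We associate to each cross-section an explicit Gaussian moment, and show by a second order analysis of the small eigenvalues of the Hessian that the flame cannot degenerate if this moment is positive. We then prove positivity for all cross-sections of dimension at most four, and for the radial ones in all dimensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the limit of high activation energy, laminar flames are described by the free boundary problem
\begin{equation}\label{flame}
u_t=\Delta u\quad\textrm{in }\Omega_t=\{u(\cdot,t)>0\}\subset\R^n,\qquad\qquad u=0,\;\;|\nabla u|=1\quad\textrm{on }\partial\Omega_t,
\end{equation}
whose mathematical theory was initiated by Caffarelli-V\'azquez \cite{CV}. Solutions with bounded support vanish in finite time, and a basic problem is to describe how this happens.\\

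The natural class to consider first is the analogue of convex hypersurfaces in mean curvature flow. By a \emph{concave flame} we mean a solution of \eqref{flame} on a finite time interval $[0,T)$ with bounded positivity sets, such that $u$ and $\partial\Omega_t$ are smooth for $t>0$ and $C^2$ in space up to $t=0$, the function $u(\cdot,0)$ is concave on the convex set $\Omega_0$, and $\max u(\cdot,t)\to0$ as $t\to T$. Such solutions arise from sufficiently regular concave data by the work of Daskalopoulos-Lee \cite{DL}; see Petrosyan \cite{Pet} for uniqueness.

In view of Huisken's theorem \cite{Hui}, one expects a concave flame to vanish like a selfsimilar solution $\sqrt{T-t}\,f(x/\sqrt{T-t})$ with bounded support. We call a bounded function $f$ a \emph{profile} if its positivity set $\Sigma$ is smooth, convex and contains the origin, and $f$ is smooth and concave on $\overline\Sigma$ and solves
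\begin{equation}\label{profile}
\Delta f-\tfrac12y\cdot\nabla f+\tfrac12f=0\quad\textrm{in }\Sigma,\qquad\qquad f=0,\;\;|\nabla f|=1\quad\textrm{on }\partial\Sigma.
\end{equation}
We usually denote a profile by its positivity set, and call it compact if this set is bounded. Our main theorem confirms the expectation up to dimension five:

\begin{theorem}[selfsimilar extinction]\label{thm_main}
Let $u$ be a concave flame in $\R^n$, where $n\leq5$. Then there are $x_0\in\R^n$ and $C<\infty$, such that for $t$ close to $T$ we have
\begin{equation}\label{typeI}
\Omega_t\subset B_{C\sqrt{T-t}}(x_0)\qquad\textrm{and}\qquad C^{-1}I\leq-\sqrt{T-t}\,D^2u\leq CI\quad\textrm{on }\overline{\Omega}_t.
\end{equation}
Moreover, every sequence $t_j\to T$ has a subsequence along which $(T-t_j)^{-1/2}u(x_0+\sqrt{T-t_j}\,y,t_j)$ converges, smoothly up to the boundary, to a compact strictly concave profile.
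\end{theorem}

In all dimensions we obtain the selfsimilar exponent, and the structure of the blowups:

\begin{theorem}[extinction rate]\label{thm_rate}
Let $u$ be a concave flame in $\R^n$. Then there are $x_0\in\R^n$ and $C<\infty$, and for every $\eps>0$ there is $C_\eps<\infty$, such that for $t$ close to $T$ we have
\begin{equation}
C^{-1}\sqrt{T-t}\leq u(x_0,t)\leq\max u(\cdot,t)\leq C\sqrt{T-t}\qquad\textrm{and}\qquad\Omega_t\subset B_{C_\eps(T-t)^{1/2-\eps}}(x_0).
\end{equation}
Moreover, the above rescalings subconverge locally smoothly, and up to rotation each limit is a product $\R^k\times\Sigma$, where $0\leq k\leq n-1$ and $\Sigma\subset\R^{n-k}$ is a compact strictly concave profile.
\end{theorem}

We refer to these limits as \emph{tangent profiles}. Let us also say what we do not prove. We do not show that the tangent profile is radial or unique, and for $n\geq6$ we only reduce \eqref{typeI} to an inequality for compact profiles of lower dimension.

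\subsection{Earlier work and the main obstacles}

Galaktionov-Hulshof-V\'azquez \cite{GHV} proved that radial flames in a ball vanish selfsimilarly. Abrams-Choi \cite{AC} obtained asymptotically spherical extinction for a class of nonradial data with a periodicity condition. Recently, Liu-Munoz-Zhao \cite{LMZ} developed a blowup analysis for \eqref{flame} under the type I assumption $|D^2u|\leq C(T-t)^{-1/2}$, and classified the radial selfshrinkers. In Theorem \ref{thm_main} this bound is a conclusion.\\

There are two obstacles to carrying over the theory of convex mean curvature flow. First, the maximum principle does not preserve pinching. If $\lambda_1$ denotes the smallest eigenvalue of $-D^2u$, then $\lambda_1/(-\Delta u)$ is a supersolution in the interior, but its normal derivative at the free boundary has the wrong sign. The loss is quadratic in $\lambda_1$, which is exactly the order at which an elongated solution decides whether to become rounder. Second, compact profiles have not been classified. Thus, when excluding a tangent profile $\R^k\times\Sigma$, we know neither the spectrum of $\Sigma$, nor any rate of convergence, nor even that $\Sigma$ is independent of the sequence of rescalings.

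\subsection{The rounding coefficient}

Let $d\gamma=e^{-|y|^2/4}dy$. For a compact profile $\Sigma\subset\R^d$ we set $h=-\Delta f$, and define its \emph{rounding coefficient} by
\begin{equation}\label{def_c}
\fc(\Sigma)=1-\frac d2+\frac{\int_\Sigma|y|^2h^2\,d\gamma}{4\int_\Sigma h^2\,d\gamma}.
\end{equation}
Heuristically, near $\R\times\Sigma$ the normalized curvature $\alpha$ in the long direction evolves by $\dot\alpha=\fc(\Sigma)\alpha^2$. Such quadratic laws for neutral modes are familiar from semilinear heat equations \cite{FK} and mean curvature flow \cite{ADS}. In our problem the coefficient is the difference between an interior gain and a boundary loss, so its sign is not evident.

\begin{theorem}[sign criterion]\label{thm_crit}
Let $u$ be a concave flame in $\R^n$. Then either the conclusions of Theorem \ref{thm_main} hold, or $u$ has a tangent profile $\R^k\times\Sigma$ with $k\geq1$ and $\fc(\Sigma)\leq0$.
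\end{theorem}

\begin{theorem}[positivity]\label{thm_pos}
Let $\Sigma\subset\R^d$ be a compact profile. If $d\leq4$, or if $\Sigma$ is radial, then $\fc(\Sigma)>0$.
\end{theorem}

These two results imply Theorem \ref{thm_main}. They also show that a counterexample in a dimension $n\geq6$ would produce a nonradial compact profile of some dimension $5\leq d\leq n-1$.

\subsection{Outline of the proofs}

A Harnack estimate for the Legendre transform bounds the Hessian at the parabolic scale, and then a monotonicity formula produces the tangent profiles. For Theorem \ref{thm_rate} we show that nonnegative supersolutions of the renormalized linearized problem cannot decay exponentially. We apply this to the harmonic mean of the Hessian, and then to the Jacobi field generated by scaling about a distant point of the flame.\\

For Theorem \ref{thm_crit}, let $k\geq1$ be the largest dimension of a Euclidean factor of a tangent profile, and let $\Phi$ be the sum of the $k$ smallest eigenvalues of $-D^2u$ divided by the trace. We first show that if the slope in $k$ directions is small near the origin, then the flame becomes cylindrical on a polynomially large region. Here we use a technique of Choi-Haslhofer \cite{CH}, who work with the slope rather than the profile function, and alternate between propagating its smallness and lengthening the cylindrical region.

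We then show that a small lower bound for $\Phi$ reproduces itself. The function $\Phi$ solves an equation without zeroth order term, with a nonnegative interior source and a negative boundary flux. If the lower bound were lost, then the source would be as small as the square of that bound. This forces the slopes to be comparable to the bound, so that after normalization they converge to Jacobi fields on $\R^k\times\Sigma$. In the limit the source exceeds the flux by at least a positive multiple of $\fc(\Sigma)$, which gives a contradiction. The distance between the flame and $\R^k\times\Sigma$ is never estimated.\\

Finally, for Theorem \ref{thm_pos} we estimate the integrand in \eqref{def_c} along lines through the origin, and compare the spherical means of the concave extension of $f$ with the radial solution.

\bigskip

\noindent\textbf{Structure of the paper.} Section \ref{sec_prel} contains the basic identities and comparison arguments. In Section \ref{sec_tan}, we construct the tangent profiles. In Section \ref{sec_rate}, we prove Theorem \ref{thm_rate}. In Section \ref{sec_cyl}, we find long cylindrical regions. In Section \ref{sec_second}, we carry out the second order analysis and prove Theorem \ref{thm_crit}. In Section \ref{sec_sign}, we prove Theorem \ref{thm_pos}.

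\section{Notation and preliminaries}\label{sec_prel}

We fix a concave flame $u$, extended by zero, and write
\begin{equation}
p=-\nabla u,\qquad a=-D^2u,\qquad h=\tr a=-u_t.
\end{equation}
All three solve the heat equation. We denote the eigenvalues of $a$ by $\lambda_1\leq\ldots\leq\lambda_n$, and the outer unit normal of $\Omega_t$ by $\nu$. Note that $p=\nu$ on $\partial\Omega_t$, and that the boundary moves with velocity $-h\nu$. The following identities are well-known in the stationary case, c.f. \cite{JS}.

\begin{lemma}[boundary identities]\label{lem_bdry}
On $\partial\Omega_t$ we have $a\nu=b\nu$ for some function $b$, and the tangential part of $a$ is the second fundamental form. If $e$ is a tangential unit eigenvector with eigenvalue $\kappa$, then
\begin{equation}
\partial_\nu p=bp,\qquad\partial_\nu h=bh,\qquad(\partial_\nu a)(e,e)=\kappa(b-\kappa),\qquad(\partial_\nu a)(\nu,\nu)=|a|^2.
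\end{equation}
\end{lemma}

\begin{proof}
Differentiating $p=\nu$ tangentially gives the first sentence, and hence $\partial_\nu p=a\nu=bp$. Differentiating $|p|^2=1$ along the velocity $-h\nu$, and using $p_t=\nabla h$, gives $\partial_\nu h=bh$. Extending $e$ to a tangent field and differentiating $a(e,\nu)=0$ in direction $e$ yields $(\partial_ea)(e,\nu)-\kappa b+\kappa^2=0$. This is the third identity, since $\nabla a$ is totally symmetric. The last one follows by taking the trace.
\end{proof}

\begin{proposition}[strict concavity]\label{prop_conc}
For $t>0$ the set $\Omega_t$ is convex, and $a>0$ and $|p|\leq1$ on $\overline\Omega_t$.
\end{proposition}

\begin{proof}
On a compact time interval $[0,t_1]$ let $\chi=e^{K_1t-K_2u}$, where $K_2>2\max|a|$ and $K_1>K_2^2\max|p|^2$. Suppose that $a+\eps\chi I$ acquires a unit null vector $e$ for the first time. This cannot happen in the interior, since $(\partial_t-\Delta)\chi>0$. At the boundary we can take $e$ tangential or normal, and in both cases Lemma \ref{lem_bdry} (boundary identities) gives $\partial_\nu(a(e,e)+\eps\chi)>0$, which is impossible at a minimum. Hence $a\geq0$, and $\Omega_t$ is convex.

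Suppose $a(e,e)$ vanishes somewhere at a time $t>0$. At a boundary point we again take $e$ tangential or normal, so that $(\partial_\nu a)(e,e)\geq0$. By the strong maximum principle and the Hopf lemma, $u(\cdot,t)$ is then affine in direction $e$, which is absurd since $\Omega_t$ is bounded. Finally, $|p|\leq1$ follows from concavity and the boundary condition.
\end{proof}

In particular, $u(\cdot,t)$ is $1$-Lipschitz and the sets $\Omega_t$ shrink strictly. After a translation we can assume that $0\in\Omega_t$ for all $t<T$.

\begin{lemma}[survival]\label{lem_surv}
If $u(x_1,t_1)=\mu>0$, then $t_2=t_1+\mu^2/(16n)$ satisfies $t_2<T$ and $x_1\in\Omega_{t_2}$.
\end{lemma}

\begin{proof}
Let $r(t)^2=\mu^2/4-2n(t-t_1)$. The caloric function $v=2\mu^{-1}(r(t)^2-|x-x_1|^2)$ lies below $u$ at time $t_1$, and for $t\leq t_2$ its slope on $\partial B_{r(t)}(x_1)$ exceeds $1$. As long as this ball is contained in $\Omega_t$ we have $v\leq u$, so the ball can never touch $\partial\Omega_t$. Since $v(x_1,t)\geq\mu/4$ for $t\leq t_2$, the assertion follows.
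\end{proof}

We will use the following standard regularity statement.
\begin{equation}\label{reg}
\parbox{0.85\textwidth}{If $h\leq K$ in a backwards parabolic ball of radius $1$, then in the ball of radius $1/2$ all derivatives of $p$ and of the free boundary are bounded in terms of $K$ and $n$.}
\end{equation}
Indeed, since $0\leq a\leq hI$, the field $p$ is Lipschitz in space and $\frac12$-H\"older in time. The partial hodograph transform \cite{KN} thus yields a uniformly parabolic quasilinear equation with an oblique boundary condition in a half ball of definite size. The tangential derivatives and the time derivative of its solution solve linear oblique problems, so they are bounded in $C^{1,\alpha}$, and Schauder theory \cite{Lie} gives the remaining estimates.

\begin{convention}[constants]
The constants $c>0$ and $C<\infty$ may depend on $u$, and may change from line to line.
\end{convention}

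\section{Tangent profiles}\label{sec_tan}

In this section, we bound the speed and construct the tangent profiles. We start with a Harnack estimate, for which we follow the argument of Hamilton \cite{Ham} and Andrews \cite{And}.

\begin{proposition}[speed bound]\label{prop_speed}
For $t$ close to $T$ we have $(T-t)h\leq2(u+x\cdot p)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop_conc} (strict concavity), $p(\cdot,t)$ is a diffeomorphism from $\overline\Omega_t$ to the closed unit ball. Regard $W=u+x\cdot p$ as a function of $(p,t)$. Then $W=\max_{x\in\overline\Omega_t}(u+x\cdot p)>0$, and
\begin{equation}
D^2W=a^{-1},\qquad W_t=-H,\qquad p\cdot DW=W\;\textrm{ on }\{|p|=1\},
\end{equation}
where $H=\tr(D^2W)^{-1}$ is the function $h$ in the new variables. Differentiating in time gives
\begin{equation}
H_t=\tr(a^2D^2H),\qquad H_{tt}=\tr(a^2D^2H_t)+2|a^{1/2}(D^2H)a|^2,
\end{equation}
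and shows that $H$ and $H_t$ satisfy the same boundary condition as $W$. Hence $Q=H_t/H$ satisfies
\begin{equation}
Q_t\geq\tr(a^2D^2Q)+2a^2(D\log H,DQ),
\end{equation}
with zero Neumann data. Thus $Q\geq-C$ for $t\geq T/2$. So $H(p,t')\geq H(p,t)/2$ whenever $t$ is close to $T$ and $t'\geq t$. Integrating $W_t=-H$ from $t$ to $T$ proves the assertion.
\end{proof}

We now pass to the renormalized flame
\begin{equation}
f(y,\tau)=e^{\tau/2}u(e^{-\tau/2}y,T-e^{-\tau}).
\end{equation}
From now on $\tau$ is always sufficiently large, $\Omega_\tau=\{f(\cdot,\tau)>0\}$, and $p,a,h,b$ are computed from $f$. Lemma \ref{lem_bdry} (boundary identities) is unchanged. We set
\begin{equation}
w=f+y\cdot p,\qquad\cL=\Delta-\tfrac12y\cdot\nabla,\qquad\cP=\partial_\tau-\cL+\tfrac12,
\end{equation}
and note that
\begin{equation}\label{evol}
(\partial_\tau-\cL)f=\tfrac12f,\qquad(\partial_\tau-\cL)p=0,\qquad\cP a=0,\qquad\cP h=0,\qquad\cP w=w-2h.
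\end{equation}
Moreover, $\nabla w=ay$, and on the boundary we have $\partial_\nu w=bw$ and $y\cdot\nu>0$. Concavity gives
\begin{equation}\label{support}
w(y)\geq f(z)+z\cdot p(y)\qquad\textrm{for all }y,z\in\overline\Omega_\tau.
\end{equation}
By Lemma \ref{lem_surv} (survival) and Proposition \ref{prop_speed} (speed bound) we have
\begin{equation}\label{basic}
f<4\sqrt n,\qquad h\leq2w\leq C(1+|y|).
\end{equation}
In particular, \eqref{reg} gives uniform smooth estimates on every ball $B_R=B_R(0)$.

\begin{lemma}[no collapsing]\label{lem_nocoll}
There is $R<\infty$, such that $\sup_{B_R}f(\cdot,\tau)\geq c$.
\end{lemma}

\begin{proof}
Choose $R\geq3$ so that the first Dirichlet eigenvalue of $-\cL$ on $B_R$ is less than $\frac12$. Let $\varphi>0$ be the eigenfunction, and set $I(\tau)=\int_{B_R}f\varphi\,d\gamma$. If $\overline B_R\subset\Omega_\tau$, then integration by parts gives $I'(\tau)\geq0$. Otherwise, $\overline B_R$ contains a point of $\partial\Omega_\tau$. Along the inner normal at this point, $f$ starts with slope $1$ and has bounded second derivative by \eqref{basic}. Hence $f(z)\geq c$ at some $z\in B_{R+1}$. By concavity $f(z/2)\geq c/2$, so the Lipschitz bound gives a positive lower bound for $I(\tau)$. Thus $I$ stays bounded away from zero.
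\end{proof}

\begin{theorem}[tangent profiles]\label{thm_tan}
For every sequence $\tau_j\to\infty$, a subsequence of $f(\cdot,\tau_j+\cdot)$ converges locally smoothly in space-time, up to the boundary, to a time-independent profile. Up to rotation, this profile is $\R^k\times\Sigma$, where $k\leq n-1$ and $\Sigma$ is compact and strictly concave.
\end{theorem}

\begin{proof}
By the above estimates there is a nonzero smooth subsequential limit. Since $\partial\Omega_\tau$ has normal velocity $f_\tau$, integration by parts gives the monotonicity formula (c.f. Weiss \cite{Wei})
\begin{equation}
\frac d{d\tau}\int_{\Omega_\tau}\left(|p|^2+1-\tfrac12f^2\right)d\gamma=-2\int_{\Omega_\tau}f_\tau^2\,d\gamma.
\end{equation}
The energy is bounded by \eqref{basic}. Hence the limit is independent of time, which means that
\begin{equation}\label{shrink}
h=\tfrac12w,\qquad\textrm{and so}\qquad\nabla h=\tfrac12ay.
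\end{equation}
If the origin were a boundary point of the limit, then $h$ and $\partial_\nu h$ would vanish there. The Hopf lemma would give $a\equiv0$, contradicting the boundedness of $f$. Thus $f(0)>0$, and $h\geq f(0)/2$ by \eqref{support}.

Write the limit domain as $\R^k\times\Sigma$, where $\Sigma$ contains no line. Being bounded and concave, $f$ is constant along $\R^k$, and $k<n$ since $h>0$. Suppose that $\Sigma$ contains a ray with direction $e$. Then $p\cdot e\leq0$. On the other hand, $\cL h=h/2$ and $\cL(p\cdot e)=0$, and both functions satisfy the same Robin condition. Since they and their gradients grow at most polynomially, Green's formula gives $\int h\,(p\cdot e)\,d\gamma=0$. So $p\cdot e\equiv0$ and $\Sigma$ contains a line, a contradiction. Hence $\Sigma$ is bounded, and Proposition \ref{prop_conc} (strict concavity) applies to the associated selfsimilar flame.
\end{proof}

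Consequently, there are $c_0>0$ and $\rho\in(0,1)$, such that
\begin{equation}\label{core}
f(0,\tau)\geq c_0,\qquad B_{2\rho}\subset\Omega_\tau,\qquad h\geq c_0/4\;\textrm{ on }B_\rho.
\end{equation}

To conclude this section, we recall the weak Harnack inequality for Robin problems, see \cite[Chapter VI]{Lie}. It applies because the sets $\Omega_\tau$ are convex, contain $B_{2\rho}$, and are locally uniformly smooth. Suppose that on $\overline\Omega_\tau\cap B_{R+1}$, for $\tau\in[\tau_*,\tau_*+S]$ with $S\geq1$, a function $v\geq0$ satisfies $(\partial_\tau-\cL)v\geq-K(v+|\nabla v|)$, and $\partial_\nu v\geq-Kv$ on $\partial\Omega_\tau$. Then for every compact interval $J\subset(0,S)$ we have
\begin{equation}\label{WH}
\inf_{B_\rho}v(\cdot,\tau_*)+\int_{\tau_*+J}\int_{\Omega_\tau\cap B_R}v\leq C(R,K,S,J)\inf_{\Omega_{\tau_*+S}\cap B_R}v(\cdot,\tau_*+S).
\end{equation}

\section{The extinction rate}\label{sec_rate}

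In this section, we prove Theorem \ref{thm_rate}. The main step is the following estimate.

\begin{proposition}[slow decay]\label{prop_slow}
For every $\eps>0$ there are $c_\eps>0$ and $\tau_\eps<\infty$ with the following property. Let $\tau_1\geq\tau_\eps$ and $\tau_2\geq\tau_1+1$. Suppose that $v\geq0$ is smooth on $\overline\Omega_\tau$ for $\tau\in[\tau_1,\tau_2]$, and satisfies
\begin{equation}\label{super}
\cP v\geq0,\qquad\partial_\nu v\geq\max\{0,bv-nv^2\}.
\end{equation}
Then $\underline v(\tau)=\inf_{B_\rho}v(\cdot,\tau)$ satisfies $\underline v(\tau_2)\geq c_\eps e^{-\eps(\tau_2-\tau_1)}\min\{\underline v(\tau_1),1\}$.
\end{proposition}

\begin{proof}
It suffices to find $S_0<\infty$, such that whenever $\tau_*\geq S_0$ and \eqref{super} holds on $[\tau_*,\tau_*+S_0]$, we have
\begin{equation}
\underline v(\tau_*+S)\geq e^{-\eps S}\min\{\underline v(\tau_*),1/S_0\}\qquad\textrm{for some }S\in[1,S_0].
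\end{equation}
Indeed, we can then iterate, and use \eqref{WH} for the last step. Suppose that this fails for $S_0=j$, with functions $v_j$ and times $\tau_j$, and set $\theta_j=\min\{\underline v_j(\tau_j),1/j\}>0$. We shift time so that $\tau_j+1$ becomes $0$. By Theorem \ref{thm_tan} (tangent profiles) we can assume that the shifted flames converge to $\R^k\times\Sigma$, and we denote the coordinate on $\R^k$ by $z$. Consider
\begin{equation}
\psi=h\left(1-\frac{2k+e^{-\tau}(|z|^2-2k)}{4n}\right)-\delta e^{\Lambda\tau-Kf}.
\end{equation}
On the limit, the first summand is annihilated by $\cP$ and by $\partial_\nu-b$, since $h$ does not depend on $z$. Hence, if $K>\max b$ and $\Lambda$ is large, then $\cP\psi<0$ and $\partial_\nu\psi<b\psi$ for every $\delta>0$.

At time $0$ the set $\{\psi\geq0\}$ lies in a fixed ball, on which $v_j\geq c\theta_j$ by \eqref{WH}. Given $S\geq2$, choose $\delta$ so that $\psi\geq c_0/16$ on $B_\rho$ at time $S-1$, and choose $R$ so that $\psi<0$ on $\partial B_R\times[0,S]$. For large $j$, the function given by the same formula on the $j$-th flame satisfies the same strict inequalities in $B_R\times[0,S]$. At a first point of contact between $v_j$ and $c\theta_j\psi$, the term $nv_j^2=O(\theta_j^2)$ is negligible. So the maximum principle gives $\underline v_j\geq c\theta_j$ at the shifted time $S-1$, with $c$ independent of $S$. For large $S$ this is a contradiction.
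\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rate}]
By \eqref{basic}, \eqref{core} and Theorem \ref{thm_tan} (tangent profiles), only the diameter bound remains. Let $F=1/\tr a^{-1}$. This is a concave $1$-homogeneous function of $a$, so $\cP F\geq0$. Denoting the tangential eigenvalues by $\kappa_i$, Lemma \ref{lem_bdry} (boundary identities) gives
\begin{equation}
\partial_\nu F=F^2\Big(1+\sum_i\big(b/\kappa_i-1+\kappa_i^2/b^2\big)\Big),\qquad bF=F^2\Big(1+\sum_ib/\kappa_i\Big).
\end{equation}
Thus $F$ satisfies \eqref{super}, and Proposition \ref{prop_slow} (slow decay) yields, for any $\eps\in(0,\frac18)$,
\begin{equation}\label{a_low}
\lambda_1\geq F\geq c_\eps e^{-\eps\tau}\qquad\textrm{on }B_\rho.
\end{equation}
Now let $\tau_2$ be large, let $x_1\neq0$ satisfy $e^{\tau_2/2}x_1\in\Omega_{\tau_2}$, and set $\tau_1=(1-4\eps)\tau_2$. For $\tau\in[\tau_1,\tau_2]$ consider
\begin{equation}
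v=e^{-\tau}w-e^{-\tau/2}x_1\cdot p+2(e^{-\tau_1}-e^{-\tau})h.
\end{equation}
By \eqref{evol} we have $\cP v=0$ and $\partial_\nu v=bv$. Since $e^{\tau/2}x_1\in\Omega_\tau$, inequality \eqref{support} gives $v\geq0$. At time $\tau_1$ we have $\nabla v=a(e^{-\tau_1}y-e^{-\tau_1/2}x_1)$. Integrating from the origin in direction $-x_1$ and using \eqref{a_low}, we find a point of $B_\rho$ where $v\geq c_\eps|x_1|e^{-(1/2+\eps)\tau_1}$. The interior Harnack inequality and Proposition \ref{prop_slow} (slow decay) thus imply
\begin{equation}
c_\eps|x_1|e^{-\tau_1/2-\eps\tau_2}\leq v(0,\tau_2)\leq Ce^{-\tau_1}+|x_1|e^{-\tau_2/2}.
\end{equation}
The left hand side equals $c_\eps|x_1|e^{(\eps-1/2)\tau_2}$, so it absorbs the last term. Hence $|x_1|\leq C_\eps e^{-(1/2-3\eps)\tau_2}$, which finishes the proof.
\end{proof}

\section{Long cylindrical regions}\label{sec_cyl}

In this section, we show that a small slope near the origin forces the flame to be long.

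\begin{convention}[maximal splitting]
In this section and the next, $k$ is the largest dimension of a Euclidean factor of a tangent profile of $u$, and we assume that $k\geq1$.
\end{convention}

For a $k$-dimensional subspace $E$ we write $\Pi_E$ for the orthogonal projection, and $p_E=\Pi_Ep$. Let $L(\tau)$ be the largest radius of a $k$-dimensional disc centered at $0$ and contained in $\overline\Omega_\tau$. By Theorem \ref{thm_tan} (tangent profiles) and the maximality of $k$, the matrix $\int_{B_\rho}p\otimes p$ has at least $n-k$ eigenvalues bounded below by a positive constant. Hence, at any fixed time,
\begin{equation}\label{planes}
|\Pi_E-\Pi_{E'}|\leq C\sup_{B_\rho}\big(|p_E|+|p_{E'}|\big).
\end{equation}

\begin{lemma}[cylindrical regions]\label{lem_cyl}
There is $L_0<\infty$, such that if $L=L(\tau)\geq L_0$ and $E$ is the plane of a maximal disc, then the following hold.
\begin{enumerate}
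\item For $\kappa\in(0,1)$, on $\overline\Omega_\tau\cap\overline B_{(1-\kappa)L}$ we have $h\leq C/\kappa$ and $|p_E|\leq C/(\kappa L)$.
\item On $\overline\Omega_\tau\cap\overline B_{\sqrt L}$ we have $c\leq h\leq C$, $|\nabla h|\leq C$ and $\lambda_{k+1}-\lambda_k\geq c$, and at boundary points we have $b-\lambda_k\geq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau_j\to\infty$ and $L(\tau_j)\to\infty$, then by the maximality of $k$ the planes $E_j$ subconverge to the full Euclidean factor of the tangent profile. So $\Omega_\tau\cap E^\perp\subset B_C$ for $L\geq L_0$. Let $y=z+y'\in\overline\Omega_\tau$, where $z\in E$, $y'\in E^\perp$ and $|z|\leq L$. Taking the midpoint of $y$ and $-z$ shows that $|y'|\leq C$. Therefore $w\leq C+|z||p_E|$, while $w\geq L|p_E|$ by \eqref{support}. Together with \eqref{basic} this proves (1).

For (2), let $z\in E$ and $|z|\leq\delta L$, where $\delta=L^{-1/2}$. Concavity and the Lipschitz bound give
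\begin{equation}
f(y+z)\geq(1-\delta)f(y)-\delta|y|,\qquad f(y)\geq(1-\delta)f(y+z)-\delta|y|.
\end{equation}
Hence, along a sequence as above, the translates $f(\cdot+z_j,\tau_j)$ with $z_j\in E_j$ and $|z_j|\leq\sqrt{L(\tau_j)}$ have the same limit as $f(\cdot,\tau_j)$. Since the original domains are nested, we have $L(\tau')\geq L(\tau)/2$ for $\tau'\in[\tau-1,\tau]$. So by (1) and \eqref{reg} the convergence is smooth. As the limit has a compact strictly concave cross-section, this implies (2).
\end{proof}

For a radius $R_0$ fixed in the next proof, we measure the slope by the positive continuous function
\begin{equation}
\sigma(\tau)=\min_E\;\sup_{\tau'\in[\tau-1,\tau]}\;\sup_{\Omega_{\tau'}\cap B_{R_0}}|p_E|,
\end{equation}
and denote by $E(\tau)$ a minimizing plane. Note that $\liminf_{\tau\to\infty}\sigma=0$. Moreover, if $\tau_j\to\infty$ and $\sigma(\tau_j)\to0$, then every tangent profile along this sequence splits off the limit of the planes $E(\tau_j)$.

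\begin{proposition}[propagation of smallness]\label{prop_long}
For a suitable $R_0$ there is $N<\infty$ with the following property. For every $R_1<\infty$ there is $\theta_0>0$, such that if $\tau_1\geq1/\theta_0$ and $\sigma\leq\theta\leq\theta_0$ on $[\tau_1,\tau_2]$, then
\begin{equation}
L(\tau)\geq\min\{R_1e^{(\tau-\tau_1)/10},\theta^{-1/N}\}\qquad\textrm{for }\tau\in[\tau_1,\tau_2].
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem_surv} (survival) there is $\delta_0\in(0,1)$, such that $f(y,\tau)\geq c_0/2$ implies $e^{\delta_0/2}y\in\Omega_{\tau+\delta_0}$. Fix $\kappa>0$ with $(1-2\kappa)e^{\delta_0/2}\geq e^{\delta_0/10}$, and let $K$ be larger than the bound for $h$ in Lemma \ref{lem_cyl}(1). We will choose a large constant $C_1$, then $q$, and then $R_0$. We set $N=4q+2$, and we can assume that $R_1$ is large.

Given $\tau_*\in[\tau_1,\tau_2]$, let $\tau_0\in[\tau_1,\tau_*]$ be the earliest time for which $R(\tau)=R_1e^{(\tau-\tau_0)/10}$ satisfies $R(\tau_*)\leq\theta^{-1/N}$. We have to show that $L\geq R$ on $[\tau_0,\tau_*]$. This interval has length at most $C|\log\theta|$, and by \eqref{planes} the plane $E(\tau)$ moves at most $C\theta$ in unit time. Thus the fixed plane $E=E(\tau_0)$ satisfies
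\begin{equation}\label{inner}
|p_E|\leq\theta^{1/2}\leq R^{-2q-1}\qquad\textrm{on }\Omega_\tau\cap B_{R_0},\;\;\tau\in[\tau_0,\tau_*].
\end{equation}
For $\theta_0$ small, Theorem \ref{thm_tan} (tangent profiles) also gives $L\geq R$ on $[\tau_0,\tau_0+1]$, and $|p_E|\leq R_1^{-2q-1}$ on $B_{R_1}$ at time $\tau_0$.

Suppose that $L\geq R$ on $[\tau_0,\bar\tau]$, where $\bar\tau\leq\tau_*$. By Lemma \ref{lem_cyl}(1), \eqref{planes} and \eqref{inner}, on $\overline B_{(1-\kappa)R}$ we then have $b<K$ and $|p_E|\leq C/R$, where $C$ is independent of $q$ and $R_0$. On the region $R_0\leq|y|\leq(1-\kappa)R$ consider
\begin{equation}
\Psi=\frac{C_1}R\left(\frac{|y|}{(1-\kappa)R}\right)^{2q}e^{-Kf}.
\end{equation}
We fix $C_1$ so that $\Psi\geq R^{-2q-1}$, and $\Psi\geq|p_E|$ on the outer sphere. On $\partial\Omega_\tau$ we have $\partial_\nu\Psi\geq K\Psi>b\Psi$. In the interior,
\begin{equation}
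\frac{(\partial_\tau-\cL)\Psi}\Psi=q-\frac{2q+1}{10}-\frac{Kf}2-K^2|p|^2-\frac{2q(2q+n-2)+4qK\,y\cdot p}{|y|^2},
\end{equation}
which is positive if $q$ and then $R_0$ are large. The maximum principle for $(p\cdot e)/\Psi$, where $e\in E$ is a unit vector, gives $|p_E|\leq\Psi$. If $q$ is so large that $C_1(1-\kappa)^{2q}\leq c_0/2$, then together with \eqref{inner} we get $|p_E|\leq c_0/(2R)$ on $\Omega_\tau\cap B_{(1-2\kappa)R}$. Hence $f\geq c_0/2$ on $E\cap B_{(1-2\kappa)R}$. By the choice of $\delta_0$ and $\kappa$, this yields $L\geq R$ on $[\tau_0,\bar\tau+\delta_0]$, and the assertion follows by induction.
\end{proof}

We can assume that $R_0$ is so large that $\partial\Omega_\tau$ meets $B_{R_0}$ whenever $L(\tau)\geq L_0$. Set
\begin{equation}
s=\lambda_1+\ldots+\lambda_k=\min_E\tr_Ea.
\end{equation}

\begin{lemma}[curvature from slope]\label{lem_curv}
There is $N'<\infty$, such that if $\tau$ is large and $\sigma(\tau)$ is small, then $s\geq\sigma(\tau)^{N'}$ on $B_\rho\times[\tau+1,\tau+2]$.
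\end{lemma}

\begin{proof}
Given a point of this set, let $\eta$ be the value of $s$ there, and let $E$ be a plane that realizes it. The function $v=\tr_Ea$ is positive and solves $\cP v=0$. A Harnack chain therefore gives $v\leq C\eta\dist(y,\partial\Omega_{\tau'})^{-C}$ on $\Omega_{\tau'}\cap B_{R_0+1}$ for $\tau'\in[\tau-1,\tau]$. Since $\nabla v$ is bounded, we get $v\leq C\eta^{1/C}$ on $\Omega_{\tau'}\cap B_{R_0}$. For unit vectors $e\in E$ we have $|\nabla(p\cdot e)|^2=|ae|^2\leq hv$. At boundary points we have $b\,(p\cdot e)=a(e,\nu)$, and $b\geq c$ by Lemma \ref{lem_cyl}(2). Hence $\sigma(\tau)\leq C\eta^{1/C}$, as required.
\end{proof}

\section{Second order analysis of the small eigenvalues}\label{sec_second}

In this section, we prove Theorem \ref{thm_crit} by studying the positive function $\Phi=s/h\leq1$. Let
\begin{equation}
\cA=\cL+2\nabla\log h\cdot\nabla.
\end{equation}
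In the region of Lemma \ref{lem_cyl}(2), the function $s$ and the projection $\Pi$ onto the span of the first $k$ eigenvectors $e_1,\ldots,e_k$ of $a$ are smooth, and $\Pi\nu=0$ on the boundary. The second variation formula for eigenvalues, used as in constant rank theorems \cite{CF}, and Lemma \ref{lem_bdry} (boundary identities) give
\begin{equation}\label{Phi}
(\partial_\tau-\cA)\Phi=\frac\Gamma h,\qquad\qquad\partial_\nu\Phi=-\frac{|a\Pi|^2}h\geq-h\Phi^2,
\end{equation}
where
\begin{equation}\label{Gamma}
\Gamma=2\sum_{i\leq k<\alpha}\;\sum_{l=1}^n(\lambda_\alpha-\lambda_i)\langle(\partial_l\Pi)e_i,e_\alpha\rangle^2\geq c|\nabla\Pi|^2.
\end{equation}
For an integer $m\geq30$ to be fixed later we set $G=(1+|y|^2)^m$. In the same region we have $\cA G\leq C_m-G$.

\subsection{Almost monotonicity}

We first show that a lower bound for $\Phi$ deteriorates at most quadratically.

\begin{lemma}[lower barrier]\label{lem_barr}
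Let $\theta,\eps_0>0$ and $\eps(\tau)=\eps_0e^{-(\tau-\tau_0)}$. Suppose that $L\geq L_0$ and $\eps L^m\geq\theta$ on $[\tau_0,\tau_1]$, and that $\Phi\geq\theta-\eps_0G$ at time $\tau_0$. Then for $\tau\in[\tau_0,\tau_1]$ we have
\begin{equation}
\Phi\geq\theta-C_m\big(\eps_0+\theta^2(1+\tau-\tau_0)\big)-\eps(\tau)G.
\end{equation}
\end{lemma}

\begin{proof}
Consider
\begin{equation}
B=\theta-K\theta^2(4\sqrt n-f)-\Lambda\big(\eps_0-\eps+\theta^2(\tau-\tau_0)\big)-\eps G.
\end{equation}
Initially $B<\Phi$. Since $\Phi>0$, a first point of contact lies in $B_{\sqrt L}$, and there $\Phi\leq\theta$. On the boundary we have $\partial_\nu B\leq-K\theta^2<\partial_\nu\Phi$, provided $K$ exceeds the bound for $h$. In the interior we have
\begin{equation}
(\partial_\tau-\cA)B\leq(CK-\Lambda)\theta^2+(C_m-\Lambda)\eps<0,
\end{equation}
provided $\Lambda$ is large. So by \eqref{Phi} there is no point of contact.
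\end{proof}

\subsection{Recovering the lower bound}

\begin{proposition}[recovery]\label{prop_rec}
Suppose that $\fc(\Sigma)>0$ for every tangent profile $\R^k\times\Sigma$. Then there is $S_0=S_0(m)<\infty$ with the following property. If $\tau_*\geq S_0$ and $0<\theta\leq1/S_0$, if $L^m\geq\theta^{-2}$ on $[\tau_*,\tau_*+S_0]$, and if
\begin{equation}\label{good}
\Phi\geq\theta-\theta^2G
\end{equation}
holds at time $\tau_*$, then \eqref{good} also holds at time $\tau_*+S$ for some $S\in[1,S_0]$.
\end{proposition}

\begin{proof}
Suppose that this fails for $S_0=j$, with data $\tau_j$ and $\theta_j$. We shift $\tau_j$ to $0$ and pass to a subsequence that converges to $\R^k\times\Sigma$. Set $\psi_j=(\Phi-\theta_j)/\theta_j^2$. By Lemma \ref{lem_barr} (lower barrier), on every bounded interval of nonnegative times we have, for large $j$,
\begin{equation}\label{psi_low}
\psi_j\geq-C(1+\tau)-e^{-\tau}G.
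\end{equation}
By assumption, for every $S\geq1$ and all large $j$ there is a point $y_j$ with
\begin{equation}\label{fail}
\psi_j(y_j,S)<-G(y_j),
\end{equation}
and by \eqref{psi_low} the sequence $y_j$ is bounded. Below, local bounds refer to compact subsets of $\R^n\times(0,\infty)$ intersected with the flame, up to the boundary, and are uniform for large $j$.

\begin{claim}[source estimate]\label{cl_source}
The functions $\psi_j$ and $\Gamma/\theta_j^2$ are locally bounded in $L^1$.
\end{claim}

\begin{proof}
Since $\Phi\leq1$, we have
\begin{equation}\label{Phi2}
\Phi^2/\theta_j^2\leq2+2|\psi_j|.
\end{equation}
Hence \eqref{Phi} gives $(\partial_\tau-\cA)\psi_j\geq0$ and $\partial_\nu\psi_j\geq-C(1+|\psi_j|)$. On any compact set we can thus apply \eqref{WH} to $\psi_j$ plus a large constant. In view of \eqref{fail}, this bounds $\psi_j$ in $L^1$.

Next, multiply $(\partial_\tau-\cA)\psi_j=\Gamma/(h\theta_j^2)$ by $\zeta=\zeta_0e^{Kf}$, where $\zeta_0\geq0$ is a space-time cutoff function that is radially nonincreasing in $y$, and integrate by parts. The interior terms are bounded by the above. The boundary integrand, including the contribution from the motion of the boundary, is at most $\psi_j\partial_\nu\zeta+C\zeta(1+|\psi_j|)$, where $C$ is independent of $K$. Since $\partial_\nu\zeta\leq-K\zeta$ and $\psi_j$ is bounded below, this is bounded above if $K$ is large. The claim follows.
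\end{proof}

\begin{claim}[slope estimate]\label{cl_slope}
There are $k$-planes $E_j$, independent of time, such that $p_{E_j}/\theta_j$ is locally bounded in $C^\infty$.
\end{claim}

\begin{proof}
Write $O(\theta_j)$ for quantities whose local space-time $L^2$-norm is at most $C\theta_j$. By Claim \ref{cl_source} (source estimate), \eqref{Gamma} and \eqref{Phi2}, both $\nabla\Pi$ and $a\Pi$ are $O(\theta_j)$. Hence $\nabla(\Pi p)=O(\theta_j)$. Since $\Pi p$ vanishes on the boundary, the Poincar\'e inequality gives $\Pi p=O(\theta_j)$. It also gives $\Pi-\bar\Pi=O(\theta_j)$, where $\bar\Pi(\tau)$ is the average of $\Pi$ over $B_\rho$.

Fix a nonzero bump function $\zeta\geq0$ supported in $B_\rho$, and set $A(\tau)=\int a\zeta\,d\gamma$. The first $k$ eigenvalues of $A$ tend to zero as $j\to\infty$, and the others are bounded below. Let $\Pi_A(\tau)$ be the spectral projection for the first $k$. We have $A\bar\Pi=O(\theta_j)$, and thus $(I-\Pi_A)\Pi=O(\theta_j)$. Since both projections have rank $k$, it follows that $\Pi-\Pi_A=O(\theta_j)$. Using $\cP a=0$ and the spectral gap, we infer that
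\begin{equation}
|\partial_\tau\Pi_A|\leq C|(\partial_\tau A)\Pi_A|=C\left|\int a\Pi_A\,(\cL\zeta-\tfrac12\zeta)\,d\gamma\right|=O(\theta_j).
\end{equation}
So if $E_j$ is the range of $\Pi_A(1)$, then $p_{E_j}=O(\theta_j)$. The components of $p_{E_j}$ solve the linear problem
\begin{equation}\label{Jac}
(\partial_\tau-\cL)v=0,\qquad\partial_\nu v=bv,
\end{equation}
whose domain and coefficients are locally uniformly smooth. Linear estimates now give the claim.
\end{proof}

After rotations tending to the identity we can assume that $E_j=\R^k\times\{0\}$. We write $y=(z,y')$, and $a'$ for the Hessian of $-f$ on $\Sigma$. Along a subsequence, for $i\leq k$ the functions $p_i/\theta_j$ converge locally smoothly to solutions $v^i$ of \eqref{Jac} on $\R^k\times\Sigma\times(0,\infty)$. Define
\begin{equation}
M_{il}=\frac{\partial_{z_l}v^i}h\quad(i,l\leq k),\qquad\qquad X^i=(a')^{-1}\nabla_{y'}v^i.
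\end{equation}
By perturbation theory for the matrix $a$, its first $k$ eigenvalues divided by $\theta_j$ converge to those of $hM$. Moreover, the range of $\Pi$ is spanned by the vectors $\partial_{z_i}-\theta_jX^i+o(\theta_j)$, with errors measured in $C^\infty_{\rm loc}$. Thus the source and the flux in the problem for $\psi_j$ converge locally smoothly. By Claim \ref{cl_source} (source estimate), a subsequence of $\psi_j$ therefore converges locally smoothly to a solution of
\begin{equation}\label{psi_eq}
(\partial_\tau-\cA)\psi=\frac{\Gamma_\infty}h,\qquad\partial_\nu\psi=-h|M|^2,\qquad\textrm{where}\quad\Gamma_\infty=2\sum_{i=1}^k\sum_{l=1}^na'(\partial_lX^i,\partial_lX^i).
\end{equation}
The symmetric matrix $M$ is nonnegative, and $\tr M=\lim\Phi/\theta_j=1$. Differentiating \eqref{Jac} in $z$ shows that $(\partial_\tau-\cA)M=0$ and $\partial_\nu M=0$. In particular, $M$ and $\nabla M$ are bounded for $\tau\geq1$.

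On the limit, $\cA$ with Neumann conditions generates the product of the Ornstein-Uhlenbeck semigroup on $\R^k$ and a diffusion semigroup on the compact set $\overline\Sigma$. Its invariant probability measure $\mu$ is a multiple of $h^2d\gamma$. By Mehler's formula and the spectral gap on $\Sigma$,
\begin{equation}\label{mix}
\left|e^{\tau\cA}g(y)-\int g\,d\mu\right|\leq Ce^{-c\tau}(1+|y|)\sup|g|.
\end{equation}
Hence, as $\tau\to\infty$, the matrix $M$ converges locally smoothly to a constant matrix $\bar M$ of trace $1$.

To remove the flux, set $\tilde\psi=\psi-fh|M|^2$, so that $\partial_\nu\tilde\psi=0$. For $\Lambda<\infty$ we have
\begin{equation}
(\partial_\tau-\cA)\tilde\psi\geq F_\Lambda:=\min\{\Gamma_\infty/h,\Lambda\}-(\partial_\tau-\cA)(fh|M|^2).
\end{equation}
The function $F_\Lambda$ is locally Lipschitz. It is bounded for $\tau\geq1$, since $fh$ depends only on $y'$ and $(\partial_\tau-\cA)|M|^2=-2|\nabla M|^2$.

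\begin{claim}[positive drift]\label{cl_drift}
For $\Lambda$ large we have $\liminf_{\tau\to\infty}\int F_\Lambda\,d\mu>0$.
\end{claim}

\begin{proof}
By \eqref{shrink}, as $\tau\to\infty$ we have, locally smoothly,
\begin{equation}
\partial_{z_l}X^i=(a')^{-1}\nabla_{y'}(hM_{il})\to\tfrac12\bar M_{il}\,y'.
\end{equation}
Consequently, the part of $\nabla_{y'}X^i$ that is odd in $z$ converges to $\frac12(\bar Mz)_i$ times the identity. Since $\Gamma_\infty$ is a nonnegative quadratic form in $\nabla X$ whose coefficients do not depend on $z$, we get
\begin{equation}
\liminf_{\tau\to\infty}\tfrac12\big(\Gamma_\infty(z,y',\tau)+\Gamma_\infty(-z,y',\tau)\big)\geq\bar\Gamma:=\tfrac12h|\bar Mz|^2+\tfrac12|\bar M|^2a'(y',y').
\end{equation}
By symmetry and Fatou's lemma, the first summand of $F_\Lambda$ thus contributes at least $\int\min\{\bar\Gamma/h,\Lambda/2\}d\mu$. By dominated convergence, the second one contributes $|\bar M|^2\int\cA(fh)\,d\mu$, which can be evaluated using $\partial_\nu(fh)=-h$. Let $\Lambda\to\infty$, and recall that each $z_l$ has variance $2$. The sum of the two contributions then converges to $|\bar M|^2\mathcal I/\int_\Sigma h^2d\gamma$, where
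\begin{equation}\label{def_I}
\mathcal I=\int_\Sigma\left(h^2+\tfrac12h\,a'(y',y')\right)d\gamma-\int_{\partial\Sigma}h^3\,d\gamma.
\end{equation}
Here, boundary integrals are with respect to Gaussian weighted area. By \eqref{shrink} we have $y'\cdot\nu=2h$ on $\partial\Sigma$. The divergence theorem for $h^2e^{-|y'|^2/4}y'$, with $d=n-k$, gives
\begin{equation}
2\int_{\partial\Sigma}h^3\,d\gamma=\int_\Sigma\left(h\,a'(y',y')+h^2\big(d-\tfrac12|y'|^2\big)\right)d\gamma.
\end{equation}
Therefore
\begin{equation}\label{I_c}
\mathcal I=\fc(\Sigma)\int_\Sigma h^2\,d\gamma.
\end{equation}
Since $\fc(\Sigma)>0$ and $\bar M\neq0$, this proves the claim.
\end{proof}

We can now finish the proof of the proposition. By \eqref{psi_low}, the function $\tilde\psi$ is bounded below by a polynomial on bounded time intervals, and $\tilde\psi(\cdot,1)\geq-C-G$. The maximum principle applies in this class, because $e^{C\tau}(1+|y|^2)^{m+1}$ is a supersolution. It yields
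\begin{equation}
\tilde\psi(\cdot,\tau)\geq-e^{(\tau-1)\cA}(C+G)+\int_1^\tau e^{(\tau-\tau')\cA}F_\Lambda(\cdot,\tau')\,d\tau'.
\end{equation}
Since $\cA G\leq C-G$, we have $e^{\tau\cA}G\leq C+e^{-\tau}G$. Together with \eqref{mix} and Claim \ref{cl_drift} (positive drift), we obtain
\begin{equation}
\psi(y,\tau)\geq c\tau-C(1+|y|)-Ce^{-\tau}G(y).
\end{equation}
Thus $\psi(\cdot,S)\geq1-G$ for $S$ large. This contradicts \eqref{fail}, and proves the proposition.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{thm_crit}]
If all tangent profiles are compact, then by convexity the convergence in Theorem \ref{thm_tan} (tangent profiles) is global. Since the limits are strictly concave, the conclusions of Theorem \ref{thm_main} follow. So suppose towards a contradiction that $k\geq1$, and that $\fc(\Sigma)>0$ for all tangent profiles $\R^k\times\Sigma$.

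With $N$ and $N'$ from Section \ref{sec_cyl}, fix an integer $m\geq\max\{30,3N(N'+1)\}$. Fix $\delta>0$ with $\delta(C_m+1)\leq\frac14$, where $C_m$ is the constant from Lemma \ref{lem_barr} (lower barrier), and fix $R_1\geq L_0$ with $\delta R_1^m\geq1$. Choose a large time at which $\theta_1=\sigma$ is very small in terms of these constants, and set $\theta_2=\theta_1^{N'+1}$. Let $\tau_2$ be any later time with $\sigma(\tau_2)<\theta_1$, and let $\tau_1<\tau_2$ be the last time with $\sigma(\tau_1)=\theta_1$. We claim that
\begin{equation}\label{final}
s(0,\tau_2+2)\geq c\theta_2,
\end{equation}
where $c$ does not depend on $\tau_2$.

The interior Harnack inequality for the functions $\tr_Ea$ gives $s(0,\tau')\geq c(S)s(0,\tau)$ for $1\leq\tau'-\tau\leq S$. So if $\tau_2\leq\tau_1+3$, then \eqref{final} follows from Lemma \ref{lem_curv} (curvature from slope). Otherwise, the same lemma together with \eqref{Phi} and \eqref{WH} shows that at time $\tau_0=\tau_1+3$ we have $\Phi\geq\theta_2$ on $B_{R_1}$, and hence $\Phi\geq\theta_2-\delta\theta_2G$ everywhere. Moreover, by Proposition \ref{prop_long} (propagation of smallness),
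\begin{equation}\label{Lm}
L^m\geq\min\{\delta^{-1}e^{3(\tau-\tau_1)},\theta_2^{-3}\}\qquad\textrm{on }[\tau_1,\tau_2].
\end{equation}
We can therefore apply Lemma \ref{lem_barr} (lower barrier) with $\theta=\theta_2$ and $\eps_0=\delta\theta_2$, until we reach either $\tau_2$ or the time $\tau_*=\tau_0+\log(4\delta/\theta_2)$. It gives $\Phi\geq\theta_2/2-\eps(\tau)G$, where $\eps(\tau_*)=\theta_2^2/4$. If $\tau_2\leq\tau_*$, then \eqref{final} follows. Otherwise, \eqref{good} holds at time $\tau_*$ with $\theta=\theta_2/2$, and by \eqref{Lm} we have $L^m\geq\theta^{-2}$ on $[\tau_*,\tau_2]$. Applying Proposition \ref{prop_rec} (recovery) repeatedly, we find a time in $[\tau_2-S_0,\tau_2]$ at which \eqref{good} holds. The Harnack inequality again gives \eqref{final}.

Finally, let $\tau_2\to\infty$ along a sequence with $\sigma(\tau_2)\to0$. Then $s(0,\tau_2+2)\to0$ by Theorem \ref{thm_tan} (tangent profiles). This contradicts \eqref{final}, and proves the theorem.
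\end{proof}

\section{The sign of the rounding coefficient}\label{sec_sign}

In this final section, we prove Theorem \ref{thm_pos}. Throughout, $\Sigma\subset\R^d$ is a compact profile, so that $h=w/2>0$. For $d\leq2$ the assertion is immediate from \eqref{def_c}.

\begin{proposition}[radial profiles]\label{prop_rad}
If $\Sigma$ is radial, then $\fc(\Sigma)\int_\Sigma h^2d\gamma=\int_{\partial\Sigma}bh^2d\gamma>0$.
\end{proposition}

\begin{proof}
Let $g=h+y\cdot\nabla h$. From $\cL h=h/2$ we get $\cL g=3g/2$. By \eqref{def_I}, \eqref{I_c} and Green's formula,
\begin{equation}
\fc(\Sigma)\int_\Sigma h^2\,d\gamma=\int_\Sigma hg\,d\gamma-\int_{\partial\Sigma}h^3\,d\gamma=\int_{\partial\Sigma}h\,(\partial_\nu g-bg-h^2)\,d\gamma.
\end{equation}
If $\Sigma=B_R$, then on the boundary we have $h=R/2$, $b=R/2-(d-1)/R$ and $h'=bh$. The equation for $h$ then gives $h''=h/2+b^2h$. Hence $\partial_\nu g-bg=bh+h^2$, and $b>0$ by strict concavity.
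\end{proof}

\begin{proposition}[low dimensional profiles]\label{prop_low}
If $d\in\{3,4\}$, then $\fc(\Sigma)>0$.
\end{proposition}

\begin{proof}
In this proof we extend $f$ by $-\dist(\cdot,\Sigma)$ outside $\Sigma$. The extension is concave and $C^{1,1}$. At an exterior point, $w=f-y\cdot\nabla f$ has the same value as at the nearest point of $\partial\Sigma$, and $-\Delta f$ is at most the mean curvature there, which is at most $h=w/2$. So $0\leq-\Delta f\leq w/2$ almost everywhere in $\R^d$. We now divide $f$ and $w$ by $f(0)$. Along every ray $r\mapsto r\vartheta$, where $|\vartheta|=1$, the identity $\nabla w=ay$ gives $0\leq w'\leq rw/2$ in $\Sigma$. Hence
\begin{equation}\label{ray}
1\leq w\leq e^{r^2/4}\qquad\textrm{and}\qquad(f/r)'=-w/r^2\qquad\textrm{in }\Sigma.
\end{equation}
Moreover, the spherical mean $\bar f(r)$ satisfies $(\cL+\frac12)\bar f\geq0$ and $\bar f(0)=1$. The regular radial solution of the corresponding equation is
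\begin{equation}\label{kummer}
f_0(r)=\sum_{j=0}^\infty\frac{(-1/2)_j}{(d/2)_j\,j!}\left(\frac{r^2}4\right)^j,
\end{equation}
where $(x)_j=x(x+1)\cdots(x+j-1)$. It is decreasing. As long as $f_0>0$, the expression $r^{d-1}e^{-r^2/4}(\bar f'f_0-\bar ff_0')$ is nondecreasing, and therefore
\begin{equation}\label{mean}
\bar f\geq f_0.
\end{equation}

Let $R(\vartheta)$ be the radial function of $\Sigma$, and set
\begin{equation}
r_0=\sqrt{2d-4},\qquad\omega(r)=r^{d-1}(r^2-r_0^2)e^{-r^2/4},\qquad J(\vartheta)=\int_0^{R(\vartheta)}\omega w^2\,dr.
\end{equation}
By \eqref{def_c}, we have to show that the mean of $J$ over the unit sphere is positive. By \eqref{ray}, the negative part of the integrand contributes at least $-J_0$, where $J_0=\int_0^{r_0}|\omega|e^{r^2/2}dr$.

\begin{claim}[constants]\label{cl_const}
There are $r_0<r_1<r_2$ and $\Lambda>0$, such that
\begin{equation}\label{conds}
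r^2\omega\geq\Lambda r_1\;\textrm{ on }[r_1,r_2],\qquad\int_{r_0}^{r_2}\omega\,dr\geq2\Lambda,\qquad\Lambda f_0(r_1)>J_0.
\end{equation}
\end{claim}

\begin{proof}
Both $\omega$ and $r^2\omega$ are log-concave on $(r_0,\infty)$, so on any interval they are bounded below by the smaller of their endpoint values.

For $d=3$ take $r_1=2$, $r_2=4$ and $\Lambda=5/2$. Then $\omega(2)=8/e>2.9$ and $\omega(4)=224/e^4>4$, which gives the first two conditions. Moreover, $J_0\leq e^{1/2}\int_0^{\sqrt2}r^2(2-r^2)\,dr<1.25$, while $f_0(2)=1-\frac13-\frac1{30}-\frac1{210}-\ldots>0.6$.

For $d=4$ take $r_1=5/2$, $r_2=\sqrt{32}$ and $\Lambda=17$. The values of $r^2\omega$ at $r_1$ and $r_2$ exceed $46$ and $54$, respectively, whereas $\Lambda r_1=42.5$. Substituting $x=r^2/4$, we compute
\begin{equation}
\int_{r_0}^{r_2}\omega\,dr=32\int_1^8x(x-1)e^{-x}dx=32(3e^{-1}-73e^{-8})>34.5,
\end{equation}
and
\begin{equation}
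J_0=32\int_0^1x(1-x)e^xdx=32(3-e)<9.02.
\end{equation}
Finally, at $x=25/16$ the series \eqref{kummer} reads $1-\frac x4-\frac{x^2}{48}-\frac{x^3}{384}-\ldots$, and from the cubic term on the ratio of consecutive terms is at most $\frac15$. Hence $f_0(r_1)>0.54$, and $\Lambda f_0(r_1)>9.18$.
\end{proof}

Continuing the proof, we show that for every $\vartheta$ we have
\begin{equation}\label{line}
J(\vartheta)+J(-\vartheta)\geq-2J_0+\Lambda\big(f(r_1\vartheta)+f(-r_1\vartheta)\big).
\end{equation}
Suppose first that $R(\vartheta)\leq r_2$. If $R(\vartheta)\leq r_1$, then $f(r_1\vartheta)\leq0$. If $R(\vartheta)>r_1$, then \eqref{ray} and the first condition in \eqref{conds} give
\begin{equation}
\int_{r_1}^{R(\vartheta)}\omega w^2\,dr\geq\Lambda r_1\int_{r_1}^{R(\vartheta)}\frac w{r^2}\,dr=\Lambda f(r_1\vartheta).
\end{equation}
In either case $J(\vartheta)\geq-J_0+\Lambda f(r_1\vartheta)$. This proves \eqref{line} when both $R(\pm\vartheta)$ are at most $r_2$. If one of them exceeds $r_2$, then by the second condition in \eqref{conds} the left hand side of \eqref{line} is at least $-2J_0+2\Lambda$. Since $f(r_1\vartheta)+f(-r_1\vartheta)\leq2$ by concavity, \eqref{line} holds in this case as well.

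Averaging \eqref{line} over the sphere and using \eqref{mean}, we see that the mean of $J$ is at least $\Lambda f_0(r_1)-J_0>0$. This proves the proposition.
\end{proof}

Propositions \ref{prop_rad} and \ref{prop_low} complete the proof of Theorem \ref{thm_pos} (positivity). For $n\leq5$ every cross-section in Theorem \ref{thm_crit} (sign criterion) has dimension at most four, so Theorem \ref{thm_main} (selfsimilar extinction) follows.

\begin{thebibliography}{GHV97}

\bibitem[AC19]{AC} R.~Abrams and S.~Choi, \emph{Regularity and asymptotic behavior of laminar flames in higher dimensions}, arXiv:1911.06916.

\bibitem[And94]{And} B.~Andrews, \emph{Harnack inequalities for evolving hypersurfaces}, Math. Z. 217 (1994).

\bibitem[ADS19]{ADS} S.~Angenent, P.~Daskalopoulos and N.~Sesum, \emph{Unique asymptotics of ancient convex mean curvature flow solutions}, J. Differential Geom. 111 (2019).

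\bibitem[CF85]{CF} L.~Caffarelli and A.~Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. 52 (1985).

\bibitem[CV95]{CV} L.~Caffarelli and J.~L. V\'azquez, \emph{A free-boundary problem for the heat equation arising in flame propagation}, Trans. Amer. Math. Soc. 347 (1995).

\bibitem[CH24]{CH} K.~Choi and R.~Haslhofer, \emph{Classification of ancient noncollapsed flows in $\R^4$}, arXiv preprint (2024).

\bibitem[DL02]{DL} P.~Daskalopoulos and K.-A. Lee, \emph{Convexity and all-time $C^\infty$-regularity of the interface in flame propagation}, Comm. Partial Differential Equations 27 (2002).

\bibitem[FK92]{FK} S.~Filippas and R.~Kohn, \emph{Refined asymptotics for the blowup of $u_t-\Delta u=u^p$}, Comm. Pure Appl. Math. 45 (1992).

\bibitem[GHV97]{GHV} V.~Galaktionov, J.~Hulshof and J.~L. V\'azquez, \emph{Extinction and focusing behaviour of spherical and annular flames described by a free boundary problem}, J. Math. Pures Appl. 76 (1997).

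\bibitem[Ham95]{Ham} R.~Hamilton, \emph{Harnack estimate for the mean curvature flow}, J. Differential Geom. 41 (1995).

\bibitem[Hui84]{Hui} G.~Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. 20 (1984).

\bibitem[JS15]{JS} D.~Jerison and O.~Savin, \emph{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. 25 (2015).

\bibitem[KN77]{KN} D.~Kinderlehrer and L.~Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977).

\bibitem[Lie96]{Lie} G.~Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem[LMZ26]{LMZ} H.~Liu, S.~Munoz and Z.~Zhao, \emph{Singularity formation and self-shrinkers for the parabolic Bernoulli problem}, arXiv:2608.22574.

\bibitem[Pet01]{Pet} A.~Petrosyan, \emph{Convexity and uniqueness in a free boundary problem arising in combustion theory}, Rev. Mat. Iberoam. 17 (2001).

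\bibitem[Wei03]{Wei} G.~S. Weiss, \emph{A singular limit arising in combustion theory: fine properties of the free boundary}, Calc. Var. Partial Differential Equations 17 (2003).

\end{thebibliography}

\end{document}
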